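# Selective Rationalizability without Compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Catonini (2017) gave an epistemic characterization of Selective Rationalizability for finite games and compact restrictions on first-order beliefs. I determine what the same epistemic hypotheses imply in games with countably many non-terminal histories, Polish action sets and bounded continuous payoffs, under any finite priority ordering of Borel, or even analytic, restrictions. The elimination of strategies must be continued transfinitely, and it stops by the first uncountable ordinal. If every information set compatible with all the finite steps is compatible with the final result, the hypotheses characterize that result. Otherwise they are contradictory, even when some strategies survive. In finite games, the original characterization holds for arbitrary restrictions. The ordinal bound is attained, and the theorem cannot be extended in ZFC to coanalytic restrictions or to all Borel payoffs.

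**Keywords:** Forward induction, Strong Belief, Selective Rationalizability, Epistemic priority, Infinite games.

## 1 Introduction

Ann and Bob decide simultaneously whether to enter a partnership. If both enter, they observe this and then simultaneously choose locations $x_A,x_B\in[-1,1]$.

| Ann \ Bob | Out | In |
|---|---|---|
| **Out** | $0,\ 0$ | $0,\ -1$ |
| **In** | $-1,\ 0$ | $1-(x_A-x_B)^2$ each |

Reasoning about rationality alone excludes nothing. Let each player hold the following theory: either the opponent enters with probability below $1/2$, or the opponent's location $x$ is very uncertain, in the sense that $\mathbb E[x^2]>4\,\mathbb E[x]^2$ conditional on entry. This theory is an open set of beliefs.

A rational player enters only in the second case. She then locates at $\mathbb E[x]$, which lies in $(-1/2,1/2)$. After $n$ steps of reasoning, the possible locations of an entrant are exactly those in $(-2^{-n},2^{-n})$. Indeed, such a location $x$ is justified by the belief that the opponent enters and locates at $\pm r$ with mean $x$, where $2|x|<r<2^{1-n}$.

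So two plans survive all finite steps: staying out, and entering at $0$. But no single belief justifies entry at every step. A player who accepts all the steps at once is sure that an entrant locates at $0$, and her theory then makes her stay out. One further step therefore leaves only Out.

Is Out what the players' reasoning predicts? Consider Bob's belief after he sees Ann enter. For every $n$, entry is compatible with Ann performing $n$ steps of reasoning, so forward induction requires him to believe that she does. Hence he must believe that she performs all of them. But such an Ann does not enter, and no belief of Bob meets these demands. If instead locations are chosen together with the entry decision, Bob never has to explain entry. The hypotheses are then consistent, and they do predict Out.

Selective Rationalizability, due to Catonini [9], describes players who reason about such theories while giving epistemic priority to rationality. For a finite game, compact restrictions $\Delta$, and a compact, complete and continuous type structure, Theorem 1 of [9] states that

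$$S^{n+1}_{R\Delta}=\operatorname{Proj}_S CSB^n\big([\Delta]\cap CSB^\infty(R)\big)\quad\text{for all }n\ge 0,\tag{1}$$

$$S^{\infty}_{R\Delta}=\operatorname{Proj}_S CSB^\infty\big([\Delta]\cap CSB^\infty(R)\big).\tag{2}$$

Here $R$ is rationality, $CSB$ is correct strong belief, and $S^n_{R\Delta}$ is step $n$ of the procedure. The example shows two ways in which (2) can fail outside that setting. The procedure may need transfinite steps, and these steps may discard an information set. I show that, under a measurability hypothesis, there is no other obstacle.

In Section 3, I define the transfinite procedure for any finite number of ranked theories, and show that it stops by the first uncountable ordinal $\omega_1$. Rankings of several theories are due to Catonini [9, 10]. The need for transfinite steps in static games was found by Lipman [18].

In Section 4, I state the characterization theorem. For dynamic games, the closest result besides Catonini's is that of Battigalli and Tebaldi [7]. They extend the characterization of Strong Rationalizability (Battigalli and Siniscalchi [5]) to "simple" games, which may have infinite horizon but have compact strategy sets. Restrictions on beliefs in finite games are studied by Battigalli and Siniscalchi [6] and Battigalli and Prestipino [3].

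The results I know without compactness are static. Arieli [1] proves the characterization, and the sharp bound $\omega_1$, for continuous games on Polish spaces. Zoble [20] treats all analytic relations between strategies and beliefs. In static games belief is monotone and no information set can be discarded. The contribution here is the treatment of strong belief and of priority orderings, and in particular the exact condition under which the hypotheses are consistent.

In Section 5, I show that the theorem is sharp in several directions. Proofs are in the Appendix.

## 2 Preliminaries

The game has complete information, perfect recall, a finite set $I$ of at least two players, and countably many non-terminal histories. The horizon may be infinite. For a profile $(X_i)_{i\in I}$ and $J\subseteq I$, I write $X_J=\prod_{j\in J}X_j$, $X=X_I$ and $X_{-i}=X_{I\setminus\{i\}}$. Recursive definitions of profiles are always made player by player.

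- $H_i$ is the countable set of information sets of $i$. At each $h\in H_i$ she has a nonempty Polish set of actions $A_i(h)$.
- $S_i=\prod_{h\in H_i}A_i(h)$ is her Polish space of strategies.
- $U_i:S\to\mathbb R$ is her payoff, assumed bounded and Borel.
- $S_J(h)$ is the projection on $S_J$ of the set of profiles that reach $h$. It is a nonempty countable union of closed sets.

For a standard Borel space $X$, let $\mathcal P(X)$ be the standard Borel space of probability measures on $X$. I say that $p\in\mathcal P(X)$ *believes* $A\subseteq X$ if $A$ contains a Borel set of probability one. For measurable $A$ this means $p(A)=1$. A countable intersection of believed sets is believed. A measure on a product believes a subset of a subproduct if its marginal does.

**Definition 1.** Let $X=S_{-i}\times Y$ with $Y$ standard Borel, and let $X(h)=S_{-i}(h)\times Y$. A *conditional probability system* (CPS) on $X$ is a family $(\mu(\cdot|h))_{h\in H_i}$ in $\mathcal P(X)$ such that $\mu(X(h)|h)=1$ for all $h$, and
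$$\mu(B|h')=\mu(B|h)\,\mu(X(h)|h')$$
whenever $B$ is Borel and $B\subseteq X(h)\subseteq X(h')$.

The set $\Delta^{H_i}(X)$ of CPS's is a nonempty Borel subset of $\mathcal P(X)^{H_i}$. Taking $Y$ to be a point gives $\Delta^{H_i}(S_{-i})$.

Fix for each $i$ a partition $\mathcal J_i$ of $I\setminus\{i\}$. A CPS $\mu_i\in\Delta^{H_i}(S_{-i})$ *strongly believes* a profile $(Q_j)_{j\in I}$ of sets of strategies if, for all $J\in\mathcal J_i$ and $h\in H_i$,
$$Q_J\cap S_J(h)\neq\emptyset\quad\Longrightarrow\quad \mu_i(\cdot|h)\text{ believes }Q_J.$$
The partition into singletons gives the independent rationalization of [9]. The partition with one block gives the strong belief of [5].

**Definition 2.** A strategy $s_i$ is a *sequential best reply* to $\mu_i$, written $s_i\in\rho(\mu_i)$, if for every $h\in H_i$ with $s_i\in S_i(h)$ it maximizes $\int U_i(\cdot,s_{-i})\,\mu_i(ds_{-i}|h)$ over $S_i(h)$.

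If $U_i$ is continuous in $s_i$, it suffices to compare $s_i$ with a countable dense subset of each $S_i(h)$. The graph of $\rho$ is then Borel.

I call the game *compact* if every $S_i$ is compact, every $U_i$ is continuous and every $S_J(h)$ is clopen. Finite games, their discounted infinite repetitions, and the game of the Introduction are compact.

## 3 Transfinite Selective Rationalizability

A *priority ordering* is a list $\Delta^0,\dots,\Delta^K$ of profiles of sets $\Delta_i^k\subseteq\Delta^{H_i}(S_{-i})$. I call $k$ a *tier*. Earlier tiers have higher priority. Recall that a set is *analytic* if it is a Borel image of a Borel set.

**Assumption 1.** One of the following holds:

- **(A)** for every player, the graph of $\rho$ and all the sets $\Delta_i^k$ are analytic;
- **(C)** every $S_i$ is countable, and the sets $\Delta_i^k$ are arbitrary.

**Definition 3.** For tiers $k$ and ordinals $\alpha$, define the following sets by recursion in the lexicographic order of $(k,\alpha)$, starting from $S_i^{0,0}=S_i$.

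1. $\Gamma_i^{k,\alpha}$ is the set of $\mu_i\in\Delta_i^0\cap\dots\cap\Delta_i^k$ that strongly believe $S^{l,\beta}$ for all $(l,\beta)\le(k,\alpha)$.
2. $S_i^{k,\alpha+1}=\bigcup\{\rho(\mu_i):\mu_i\in\Gamma_i^{k,\alpha}\}$.
3. $S_i^{k,\alpha}=\bigcap_{\beta<\alpha}S_i^{k,\beta}$ if $\alpha$ is a limit ordinal.
4. $S_i^{k,*}=\bigcap_\alpha S_i^{k,\alpha}$, $\ \Gamma_i^{k,*}=\bigcap_\alpha\Gamma_i^{k,\alpha}$, and $S_i^{k+1,0}=S_i^{k,*}$.

These sets decrease. Once a step removes no strategy of any player, they stay constant for the rest of the tier. Hence $S_i^{k,*}$ is the set of sequential best replies to $\Gamma_i^{k,*}$, and
$$\Gamma_i^{0,0}=\Delta_i^0,\qquad \Gamma_i^{k+1,0}=\Delta_i^{k+1}\cap\Gamma_i^{k,*}.\tag{3}$$

With one-block partitions, the finite steps of tier $0$ are Strong-$\Delta^0$-Rationalizability (Battigalli [2]). Catonini's procedure is the case of singleton blocks, $K=1$, no restriction in tier $0$, and $\Delta^1=\Delta$. If tier $0$ stops by step $\omega$, then $S^n_{R\Delta}=S^{1,n}$ and $S^\infty_{R\Delta}=S^{1,\omega}$.

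**Proposition 1.** *Under Assumption 1, $S_i^{k,*}=S_i^{k,\omega_1}$ for all $i$ and $k$. Under (A), all the sets in Definition 3 are analytic.*

The next property is the one that fails in the Introduction.

**Definition 4.** A pair $(J,h)$ with $J\in\mathcal J_i$ and $h\in H_i$ is *persistent* in tier $k$ if $S_J^{k,n}\cap S_J(h)\ne\emptyset$ for every finite $n$. Tier $k$ is *regular* if $S_J^{k,*}\cap S_J(h)\neq\emptyset$ for every persistent pair of every player.

Regularity refers only to the procedure, not to types.

**Proposition 2.**

1. *If $S^{k,\omega+1}=S^{k,\omega}\ne\emptyset$, then tier $k$ is regular and stops by step $\omega$.*
2. *If the game is finite, or if it is compact and $\Delta^0,\dots,\Delta^k$ are closed, then tiers $0,\dots,k$ are regular and stop by step $\omega$.*

## 4 Epistemic framework and characterization theorem

A *type structure* consists of standard Borel spaces $T_i$ and Borel maps $g_i=(g_{i,h})_{h\in H_i}:T_i\to\Delta^{H_i}(\Omega_{-i})$, where $\Omega_j=S_j\times T_j$. Let $f_i(t_i)=(f_{i,h}(t_i))_{h\in H_i}$ be the marginal of $g_i(t_i)$ on $S_{-i}$.

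I recall the *canonical* structure (Battigalli and Siniscalchi [4]; De Vito [12] for Borel conditioning events). Let
$$T_i^1=\Delta^{H_i}(S_{-i}),\qquad T_i^{m+1}=\Delta^{H_i}(S_{-i}\times T_{-i}^m).$$
Let $\pi_i^1:T_i^2\to T_i^1$ take marginals, and let $\pi_i^{m+1}:T_i^{m+2}\to T_i^{m+1}$ take images under $(\mathrm{id},\pi^m_{-i})$. A *hierarchy* is a sequence $(t_i^m)_{m\geq1}$ with $\pi_i^m(t_i^{m+1})=t_i^m$ for all $m$. The hierarchies form a standard Borel space $T_i^c$.

For each hierarchy $t_i$ there is a unique CPS $g_i^c(t_i)$ on $S_{-i}\times T_{-i}^c$ whose image on $S_{-i}\times T_{-i}^m$ is $t_i^{m+1}$ for every $m$. It is obtained from Kolmogorov's theorem at each $h$. The chain rule and the measurability of $g_i^c$ extend from cylinders to all Borel sets.

Any type structure has Borel *hierarchy maps* $\eta_i=(\eta_i^m)_m:T_i\to T_i^c$. Here $\eta_i^1=f_i$, and $\eta_i^{m+1}(t_i)$ is the image of $g_i(t_i)$ under $(\mathrm{id},\eta^m_{-i})$. Thus $g_i^c(\eta_i(t_i))$ is the image of $g_i(t_i)$ under $(\mathrm{id},\eta_{-i})$. The structure is *terminal* if every $\eta_i$ is onto.

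The structures used in [9], with $T_i$ compact metrizable and $g_i$ continuous and onto, are terminal. This is due to Friedenberg [13] and, for CPS's, to De Vito [12]. In brief, each $\eta_i^m$ is continuous and onto by induction, because a CPS can be lifted through Borel right inverses of the maps $\eta_j^{m-1}$. The nested compact sets $(\eta_i^m)^{-1}(t_i^m)$ then have a common point.

Define
$$R_i=\{(s_i,t_i):s_i\in\rho(f_i(t_i))\},\qquad[\Delta_i^k]=\{(s_i,t_i):f_i(t_i)\in\Delta_i^k\}.$$
For a profile $E$ of sets $E_j\subseteq\Omega_j$, let $CSB_i(E)$ be the set of $(s_i,t_i)\in E_i$ such that, for all $J\in\mathcal J_i$ and $h\in H_i$,
$$\operatorname{Proj}_{S_J}E_J\cap S_J(h)\ne\emptyset\quad\Longrightarrow\quad g_{i,h}(t_i)\text{ believes }E_J.$$
Let $CSB^0(E)=E$, $CSB^{n+1}(E)=CSB(CSB^n(E))$ and $CSB^\infty(E)=\bigcap_{n<\omega}CSB^n(E)$. The priority ordering is expressed by
$$E^0=[\Delta^0]\cap R,\qquad E^{k+1}=[\Delta^{k+1}]\cap CSB^\infty(E^k).$$

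**Theorem 1.** *Suppose that Assumption 1 holds. Fix a terminal type structure and a tier $k$.*

1. *If all tiers $l<k$ are regular, then for every finite $n\ge0$,*
$$\operatorname{Proj}_S CSB^n(E^k)=S^{k,n+1}.$$
2. *In every case,*
$$\operatorname{Proj}_S CSB^\infty(E^k)=\begin{cases}S^{k,*}&\text{if tiers }0,\dots,k\text{ are all regular},\\[2pt] \emptyset&\text{otherwise.}\end{cases}$$

If some tier $l<k$ is not regular, part 2 gives $E^k=\emptyset$. So the theorem determines the projection of every event in the construction. Although each tier imposes only finite orders of strong belief, these orders account for all the transfinite steps.

In the game of the Introduction, tier $0$ removes nothing. In tier $1$, the information set after entry is persistent, while $S^{1,*}$ contains only Out. Hence
$$\emptyset=\operatorname{Proj}_SCSB^\infty(E^1)\subsetneq S^{1,*}\subsetneq S^{1,\omega}.$$
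In the one-stage version of that game, tier $1$ is regular and the projection is $S^{1,*}$.

For Catonini's procedure, the theorem gives the following.

**Corollary 1.** *Fix a terminal type structure.*

1. *In a finite game, (1) and (2) hold for arbitrary restrictions $\Delta$.*
2. *In a compact game with analytic restrictions, (1) holds, and (2) holds if and only if $S^{1,\omega+1}=S^{1,\omega}$. In particular, (2) holds for closed restrictions.*

## 5 Limits of the characterization

Terminality cannot be replaced by completeness alone. Friedenberg and Keisler [14] give a finite static game and a complete type structure in which rationality and common belief in rationality is empty.

The bound $\omega_1$ cannot be lowered either. Arieli [1] shows this for continuous games on Polish spaces. With restrictions on beliefs, it happens already in a compact game.

**Proposition 3.** *There is a compact static game with $\sigma$-compact restrictions in which both tiers are regular and $S^{1,\alpha+1}\subsetneq S^{1,\alpha}$ for every countable $\alpha$.*

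One would most like to remove Assumption 1, or at least to cover all bounded Borel payoffs. The first is impossible, and the second cannot be done in ZFC.

A set is *coanalytic* if its complement is analytic. It is $\mathbf\Delta^1_2$ if both it and its complement are projections of coanalytic sets. Let (N) be the statement that some $\mathbf\Delta^1_2$ subset of $[0,1]$ is not Lebesgue measurable. It holds in Gödel's constructible universe [15, Chapter 25], so it is consistent with ZFC if ZFC is consistent.

**Proposition 4.** *Both parts of Theorem 1 fail in each of the following cases:*

1. *for some compact static game and some restrictions;*
2. *under (N), for some compact static game and some coanalytic restrictions;*
3. *under (N), for some static game with bounded Borel payoffs and no restrictions.*

That non-measurable sets obstruct characterizations of this kind is due to Zoble [20]. He also proves the static characterization for Borel payoffs from a determinacy axiom. Part 3 shows that some axiom beyond ZFC is needed for it.

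Strong axioms suffice in dynamic games too. The proof of Theorem 1 uses Assumption 1 only to obtain universally measurable sets and selectors in Step 2. For Borel payoffs and projective restrictions, the sets in Definition 3 belong to $L(\mathbb R)$, because the recursion quantifies only over reals and ordinals. If there is a proper class of Woodin cardinals, every set of reals in $L(\mathbb R)$ is universally measurable, and every relation on reals in $L(\mathbb R)$ has a universally measurable selector (see [17, 19]). Theorem 1 then holds for these payoffs and restrictions. So, if that axiom is consistent, the extension to Borel payoffs is independent of ZFC.

## 6 Appendix

All spaces below are standard Borel. I use the following facts from Kechris [16] and Bertsekas and Shreve [8].

- **(F1)** Analytic sets are universally measurable. They are closed under countable unions and intersections, and under Borel images and preimages. If $A$ is analytic, so is $\{p:p(A)=1\}$ [16, 14.4, 21.10, 29.26].
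- **(F2)** An analytic subset of $X\times Y$ has a universally measurable selector on its projection to $X$ (Jankov–von Neumann; [16, 18.1]).
- **(F3)** A well-founded analytic relation has countable rank [16, 31.1].
- **(F4)** Compositions of universally measurable maps are universally measurable. If $A$ is universally measurable, so is $p\mapsto p(A)$ [8, Section 7.7].

I also use one consequence of (F1).

- **(F5)** Let $\psi$ be universally measurable and $A$ arbitrary. The image of $p$ under $\psi$ believes $A$ if and only if $p$ believes $\psi^{-1}(A)$.

For "only if", take the preimage of a Borel subset of $A$ of full measure. For "if", take a Borel set $B\subseteq\psi^{-1}(A)$ of full measure on which $\psi$ is Borel. Then $\psi(B)\subseteq A$ is analytic and has full measure.

The following lemma belongs to the theory of monotone inductive definitions (Cenzer and Mauldin [11]) and is close to the static results of [1, 20]. I give a direct proof of the form needed here.

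**Lemma 1.** *Let $M\subseteq X\times\mathcal P(X)$ be analytic. For $Q\subseteq X$, let*
$$\Phi(Q)=\{x:\text{some }p\text{ with }(x,p)\in M\text{ believes }Q\}.$$
*Let $Q^0=X$ and $Q^{\alpha+1}=\Phi(Q^\alpha)$, with intersections at limits.*

1. *Let $\mathcal A\subseteq\mathcal P(X)$ be analytic. If for each countable $\alpha$ some member of $\mathcal A$ believes $Q^\alpha$, then some member of $\mathcal A$ believes $Q^{\omega_1}$.*
2. *$Q^{\omega_1}$ is analytic and $\Phi(Q^{\omega_1})=Q^{\omega_1}$.*

**Proof.** Since $\Phi$ is monotone, the sets $Q^\alpha$ decrease, and every $B$ with $B\subseteq\Phi(B)$ is contained in all of them. By (F1), $Q^\alpha$ is analytic for countable $\alpha$.

For $m,m'\in\mathcal P(X)$, write $m\to m'$ if there is $\nu\in\mathcal P(X\times\mathcal P(X))$ with $\nu(M)=1$, first marginal $m$, and $m'=\int p\,\nu(dx,dp)$. By (F1) this relation is analytic, and so is the set $W$ of measures that start an infinite chain.

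*Claim 1: every $m_0\in W$ believes a Borel set $B$ with $B\subseteq\Phi(B)$.*

Take a chain $m_0\to m_1\to\cdots$ with witnesses $\nu_0,\nu_1,\dots$. Let $\nu=\sum_n2^{-n-1}\nu_n$, with first marginal $\bar m=\sum_n2^{-n-1}m_n$. Then $\int p\,d\nu\le2\bar m$. Hence a Borel set of full $\bar m$-measure has full $p$-measure for $\nu$-almost every $(x,p)$.

Disintegrate $\nu(dx,dp)=\bar m(dx)\kappa_x(dp)$ with $x\mapsto\kappa_x$ Borel. Choose a Borel set $M_0\subseteq M$ with $\nu(M_0)=1$, and define
$$B_0=\{x:\kappa_x\{p:(x,p)\in M_0\}=1\},\qquad B_{n+1}=\{x\in B_n:\kappa_x\{p:p(B_n)=1\}=1\}.$$
By induction these sets are Borel and have full $\bar m$-measure. So $B=\bigcap_nB_n$ satisfies $m_0(B)=1$. If $x\in B$, then $\kappa_x$-almost every $p$ satisfies $(x,p)\in M$ and $p(B)=1$. Thus $B\subseteq\Phi(B)$.

*Claim 2: under the hypothesis of part 1, $\mathcal A\cap W\ne\emptyset$.*

Suppose not. Let $\mathcal C$ be the analytic set of measures reachable from $\mathcal A$ in zero or more steps. It contains no infinite chain. By (F3), the rank $r(m)=\sup\{r(m')+1:m\to m'\}$ is bounded on $\mathcal C$ by a countable ordinal.

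I show by induction on countable $\alpha$ that $r(m)\ge\alpha$ whenever $m\in\mathcal C$ believes $Q^\alpha$. This contradicts the bound. Fix $\beta<\alpha$. Then $m$ believes $Q^{\beta+1}$, which is the projection of the analytic set $\{(x,p)\in M:p(Q^\beta)=1\}$. Take a selector $x\mapsto p_x$ by (F2). The image of $m$ under $x\mapsto(x,p_x)$ witnesses $m\to m'$, where $m'=\int p_x\,m(dx)$ believes $Q^\beta$. Hence $r(m)>r(m')\ge\beta$, as required.

The two claims give part 1. Applied with $\mathcal A=\{\delta_x\}$, they give
$$Q^{\omega_1}\subseteq\{x:\delta_x\in W\}\subseteq Q^{\omega_1+1}\subseteq Q^{\omega_1},$$
which proves part 2. ∎

**Proof of Proposition 1.** Under (C), only countably many steps can remove a strategy, so each tier stops at a countable ordinal.

Assume (A), and suppose the result holds for the tiers before $k$. Then $S_i^{k,0}$ is analytic, and so is $\Gamma_i^{k,0}$ by (3). Since $H_i$ is countable, (F1) shows by induction that $S_i^{k,\alpha}$ and $\Gamma_i^{k,\alpha}$ are analytic for countable $\alpha$.

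Let $D_i$ be the set of $(J,h)\in\mathcal J_i\times H_i$ such that $S_J^{k,\alpha}$ meets $S_J(h)$ for every countable $\alpha$. There are only countably many pairs. So there is a countable $\alpha_0$ such that $S_J^{k,\alpha_0}\cap S_J(h)=\emptyset$ for all the other pairs of all players. For $\alpha_0\le\alpha<\omega_1$ we then have
$$\Gamma_i^{k,\alpha}=\{\mu_i\in\Gamma_i^{k,\alpha_0}:\mu_i(\cdot|h)\text{ believes }S_J^{k,\alpha}\text{ for all }(J,h)\in D_i\}.\tag{4}$$

Let $X$ be the disjoint union of the spaces $S_i$ and an extra point $o$. Let $p_i(\mu_i)\in\mathcal P(X)$ be a convex combination, with fixed positive weights, of $\delta_o$ and the marginals of $\mu_i(\cdot|h)$ on $S_j$, for $(J,h)\in D_i$ and $j\in J$. Apply Lemma 1 to the analytic set
$$M=\{(o,\delta_o)\}\cup\bigcup_i\{(s_i,p_i(\mu_i)):\mu_i\in\Gamma_i^{k,\alpha_0},\ s_i\in\rho(\mu_i)\}.$$
By (4) and induction, $Q^\beta=\{o\}\sqcup\bigsqcup_iS_i^{k,\alpha_0+\beta}$ for $1\le\beta\le\omega_1$.

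For $(J,h)\in D_i$, apply part 1 of the lemma to
$$\mathcal A=\Big\{|J|^{-1}\sum_{j\in J}\delta_{s_j}:s_J\in S_J(h)\Big\}.$$
It shows that $S_J^{k,\omega_1}$ meets $S_J(h)$. So (4) also holds for $\alpha=\omega_1$. Part 2 of the lemma now shows that $S_i^{k,\omega_1+1}=S_i^{k,\omega_1}$ and that this set is analytic. By (4), so is $\Gamma_i^{k,*}=\Gamma_i^{k,\omega_1}$. ∎

**Proof of Proposition 2.** *Part 1.* The tier stops because step $\omega+1$ removes nothing. Let $(J,h)$ be a persistent pair of player $i$. Since $S_i^{k,\omega+1}\neq\emptyset$, there is $\mu_i\in\Gamma_i^{k,\omega}$. The measure $\mu_i(\cdot|h)$ believes $S_J(h)$ and every $S_J^{k,n}$. So it believes $S_J(h)\cap S_J^{k,\omega}$, which is therefore nonempty.

*Part 2.* In a finite game, every tier stops after finitely many steps and is therefore regular.

In a compact game, $\Delta^{H_i}(S_{-i})$ is compact in the weak topology and $\rho$ has closed graph, because the sets $S_J(h)$ are clopen and payoffs are continuous. Strong belief in a profile of closed sets is a closed condition.

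Argue by induction on the tier $l\le k$. The sets $\Gamma_i^{l,\alpha}$ and $S_i^{l,\alpha}$ are compact for $\alpha\le\omega$. If $s_i\in S_i^{l,\omega}$, the sets $\{\mu_i\in\Gamma_i^{l,n}:s_i\in\rho(\mu_i)\}$ are nested, nonempty and compact. A common element strongly believes every $S^{l,n}$, and hence $S^{l,\omega}$. So $s_i\in S_i^{l,\omega+1}$, and the tier stops. For a persistent pair, the nested nonempty compact sets $S_J^{l,n}\cap S_J(h)$ have a common point. So the tier is regular. ∎

### Proof of Theorem 1

**Step 1: reduction to the canonical structure.** Let $\bar\eta_i=(\mathrm{id},\eta_i)$, and let $F$ be any profile of subsets of the canonical state spaces. Since each $\eta_j$ is onto, $F_J$ and $\bar\eta_J^{-1}(F_J)$ have the same projection on $S_J$. By (F5), $g_{i,h}(t_i)$ believes $\bar\eta_J^{-1}(F_J)$ if and only if $g^c_{i,h}(\eta_i(t_i))$ believes $F_J$. Thus $CSB$ commutes with preimages under $\bar\eta$.

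The maps $\eta_i$ also preserve first-order beliefs. So every event in the theorem is the preimage of its canonical counterpart, and has the same projection. From now on the structure is canonical.

**Step 2: construction of types.** A *level* is a pair $\gamma=(k,n)$, where $k$ is a tier and $n\in\{0,1,2,\dots\}\cup\{*\}$. Order the levels lexicographically, with $*$ above the integers. Let $E^{k,n}=CSB^n(E^k)$ for finite $n$, and $E^{k,*}=CSB^\infty(E^k)$. Define
$$G_i^\gamma=\{(s_i,\mu_i):\mu_i\in\Gamma_i^\gamma,\ s_i\in\rho(\mu_i)\},\qquad Y_i^\gamma=\operatorname{Proj}_{S_i}G_i^\gamma.$$
These sets decrease with $\gamma$. We have $Y_i^{k,n}=S_i^{k,n+1}$ for finite $n$, and $Y_i^{k,*}=S_i^{k,*}$.

The sets $Y_i^\gamma$ are universally measurable, and there are universally measurable maps $b_i^\gamma:S_i\to\Delta^{H_i}(S_{-i})$ with
$$(s_i,b_i^\gamma(s_i))\in G_i^\gamma\quad\text{for all }s_i\in Y_i^\gamma.$$
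Under (A), this follows from Proposition 1, (F1) and (F2). Under (C), all subsets of $S_i$ and all maps on $S_i$ are Borel.

Let $d(\gamma,s_J)$ be the largest level $\theta\le\gamma$ with $s_J\in Y_J^\theta$ if there is a largest one, and $(0,0)$ otherwise. There are countably many levels, so $d(\gamma,\cdot)$ is universally measurable.

I construct maps $\varphi_i^\gamma:\Delta^{H_i}(S_{-i})\to T_i$ such that
$$g_i(\varphi_i^\gamma(\mu_i))\text{ is the image of }\mu_i\text{ under }\psi_i^\gamma:S_{-i}\to\Omega_{-i},\tag{5}$$
where, for $j\in J\in\mathcal J_i$, the $j$-th component of $\psi_i^\gamma(s_{-i})$ is
$$\big(s_j,\ \varphi_j^{d}(b_j^{d}(s_j))\big),\qquad d=d(\gamma,s_J).\tag{6}$$
Thus each block of opponents is credited with the deepest reasoning, up to level $\gamma$, that its strategies allow. Lifting a CPS so as to preserve strong belief follows [5, 7]. Generating types from a selector follows the static argument in [20].

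Let $\varphi_i^{\gamma,1}(\mu_i)=\mu_i$. Given the maps of order $m$ for all players and levels, define $\psi_i^{\gamma,m}$ by (6) with $\varphi_j^{d,m}$ in place of $\varphi_j^d$. Let $\varphi_i^{\gamma,m+1}(\mu_i)$ be the image of $\mu_i$ under $\psi_i^{\gamma,m}$. This image is a CPS, because $\psi_i^{\gamma,m}$ leaves strategies unchanged. By (F4) and induction, all these maps are universally measurable.

We have $\pi_i^1\circ\varphi_i^{\gamma,2}=\varphi_i^{\gamma,1}$. If $\pi_j^m\circ\varphi_j^{\theta,m+1}=\varphi_j^{\theta,m}$ for all $j$ and $\theta$, then $(\mathrm{id},\pi_{-i}^m)\circ\psi_i^{\gamma,m+1}=\psi_i^{\gamma,m}$, which gives the same identity for $m+1$. So $\varphi_i^\gamma(\mu_i)=(\varphi_i^{\gamma,m}(\mu_i))_m$ is a hierarchy. The two CPS's in (5) have the same image on every $S_{-i}\times T_{-i}^m$, so they are equal. Also $f_i(\varphi_i^\gamma(\mu_i))=\mu_i$.

**Step 3: a deepest level exists almost surely.** Call $\gamma$ *good* if every tier $l$ with $(l,*)\le\gamma$ is regular. The good levels form an initial segment. Fix a good $\gamma$, a CPS $\mu_i\in\Gamma_i^\gamma$, and $(J,h)\in\mathcal J_i\times H_i$.

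The set $\{\theta\le\gamma:s_J\in Y_J^\theta\}$ is an initial segment. If it is nonempty and has no largest element, then $s_J$ belongs to
$$N_J^\gamma=\bigcup_{l:\,(l,*)\le\gamma}\big(S_J^{l,\omega}\setminus S_J^{l,*}\big).$$
I claim that $\mu_i(\cdot|h)$ believes the complement of $N_J^\gamma$. Fix a tier $l$ in this union.

- If $(J,h)$ is not persistent in tier $l$, then $S_J^{l,\omega}$ is disjoint from $S_J(h)$, which is believed.
- If it is persistent, then $S_J^{l,*}$ meets $S_J(h)$ by regularity. Since $\mu_i\in\Gamma_i^{l,*}$, the measure $\mu_i(\cdot|h)$ believes $S_J^{l,*}$.

This proves the claim.

**Step 4: induction on levels.** I prove the following for all players and every good level $\theta$.

- $(a_\theta)$ If $(s_i,t_i)\in E_i^\theta$, then $(s_i,f_i(t_i))\in G_i^\theta$.
- $(b_\theta)$ If $\gamma\ge\theta$ is good and $(s_i,\mu_i)\in G_i^\gamma$, then $(s_i,\varphi_i^\gamma(\mu_i))\in E_i^\theta$.

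Together they imply
$$\operatorname{Proj}_{S_i}E_i^\theta=Y_i^\theta.\tag{7}$$

*Level $(k,0)$.* Recall that $f_i(\varphi_i^\gamma(\mu_i))=\mu_i$. For $k=0$, both statements follow from the definitions. For $k>0$, they follow from the statements for $(k-1,*)$, from (3), and from $E_i^{k,0}=[\Delta_i^k]\cap E_i^{k-1,*}$.

*Level $(k,n+1)$.* Let $(s_i,t_i)\in E_i^{k,n+1}$. By the induction hypothesis, $(s_i,f_i(t_i))\in G_i^{k,n}$. If $S_J^{k,n+1}$ meets $S_J(h)$, then by (7) the measure $g_{i,h}(t_i)$ believes $E_J^{k,n}$. By (F5), $f_{i,h}(t_i)$ then believes $S_J^{k,n+1}$. So $f_i(t_i)\in\Gamma_i^{k,n+1}$, which proves $(a)$.

For $(b)$, let $\gamma\ge(k,n+1)$ be good and let $(s_i,\mu_i)\in G_i^\gamma$. By the induction hypothesis, $(s_i,\varphi_i^\gamma(\mu_i))\in E_i^{k,n}$. Fix $(J,h)$ such that $\operatorname{Proj}_{S_J}E_J^{k,n}=Y_J^{k,n}$ meets $S_J(h)$. Since $\mu_i\in\Gamma_i^{k,n+1}$, the measure $\mu_i(\cdot|h)$ believes $Y_J^{k,n}$. By Step 3 it believes $Y_J^{k,n}\setminus N_J^\gamma$.

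For $s_J$ in this set, $d=d(\gamma,s_J)$ satisfies $(k,n)\le d\le\gamma$ and $s_J\in Y_J^d$. In particular $d$ is good. By $(b_{k,n})$, the pair (6) belongs to $E_j^{k,n}$ for each $j\in J$. By (5) and (F5), $g_{i,h}(\varphi_i^\gamma(\mu_i))$ believes $E_J^{k,n}$. Hence $(s_i,\varphi_i^\gamma(\mu_i))\in E_i^{k,n+1}$.

*Level $(k,*)$.* Statement $(b)$ follows by intersecting over $n$. I prove $(a)$ using only that the levels $(k,n)$ with $n$ finite are good. Regularity of tier $k$ is not needed.

Let $Z_j=\operatorname{Proj}_{S_j}E_j^{k,*}$. If $(s_i,t_i)\in E_i^{k,*}$ and $(J,h)$ is persistent in tier $k$, then by (7) the measure $g_{i,h}(t_i)$ believes every $E_J^{k,n}$. So it believes $E_J^{k,*}$. Thus
$$(s_i,t_i)\in E_i^{k,*}\text{ and }(J,h)\text{ persistent}\quad\Longrightarrow\quad f_{i,h}(t_i)\text{ believes }Z_J.\tag{8}$$

I show by induction on the ordinal $\alpha$ that, for every $i$,
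$$Z_i\subseteq S_i^{k,\alpha},\qquad\text{and}\qquad f_i(t_i)\in\Gamma_i^{k,\alpha}\ \text{ for all }(s_i,t_i)\in E_i^{k,*}.$$
For finite $\alpha$ this follows from $(a_{k,\alpha})$. Let $\alpha$ be infinite. The first assertion follows from the induction hypothesis, by intersection at a limit and by rationality at a successor. For the second, it remains to check strong belief in $S^{k,\alpha}$. If $S_J^{k,\alpha}$ meets $S_J(h)$, then $(J,h)$ is persistent. By (8), $f_{i,h}(t_i)$ believes $Z_J\subseteq S_J^{k,\alpha}$. This completes the induction and proves $(a_{k,*})$.

**Step 5: conclusion.** Equation (7) gives part 1 and the first case of part 2.

For the second case, let $l\le k$ be the first tier that is not regular. Then (8) and $(a_{l,*})$ hold for tier $l$. Some player $i$ has a persistent pair $(J,h)$ with $S_J^{l,*}\cap S_J(h)=\emptyset$. If $(s_i,t_i)\in E_i^{l,*}$, then $f_{i,h}(t_i)$ believes both $Z_J\subseteq S_J^{l,*}$ and $S_J(h)$, which is impossible. So $E_i^{l,*}=\emptyset$, and therefore $CSB^\infty(E^k)=\emptyset$. ∎

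**Proof of Corollary 1.** Assumption 1 holds in both parts. By Proposition 2, tier $0$ is regular and stops by step $\omega$. So (1) is part 1 of Theorem 1. Part 2 of the theorem gives
$$\operatorname{Proj}_SCSB^\infty(E^1)\subseteq S^{1,\omega+1}\subseteq S^{1,\omega}=S^\infty_{R\Delta}.$$
Hence (2) implies $S^{1,\omega+1}=S^{1,\omega}$.

Conversely, suppose these two sets are equal. If they are empty, (2) follows from the display. Otherwise tier $1$ is regular and $S^{1,*}=S^{1,\omega}$ by Proposition 2, so (2) follows from Theorem 1. By Proposition 2, the two sets are equal in finite games and for closed restrictions. ∎

**Proof of Proposition 3.** Let $X=\{0,1\}^{\mathbb Q}$ be the compact metrizable space of subsets of $\mathbb Q$. Write $y\prec x$ if $y=x\cap(-\infty,q)$ for some $q\in x$. This relation is a countable union of closed sets.

Two players choose sequences in $S_i=X^{\mathbb N}$. Player $i$'s payoff is minus the distance between $s_i$ and the shifted sequence $(s_j(1),s_j(2),\dots)$. Tier $0$ is unrestricted. It removes nothing, because the shift is onto. Let
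$$\Delta_i^1=\{\delta_s:s(0)\prec s(1)\},$$
a $\sigma$-compact set.

The unique best reply to $\delta_s$ is the shift of $s$. By induction, $S_i^{1,\alpha}=\{s:s(0)\in X^\alpha\}$, where $X^0=X$, $X^{\alpha+1}=\{x:y\prec x\text{ for some }y\in X^\alpha\}$, and intersections are taken at limits.

The proper initial segments of a well-ordered set realize exactly the smaller order types. A set that is not well ordered has a $\prec$-predecessor that is not well ordered. So $X^\alpha$ consists of the sets that are not well ordered and those of order type at least $\alpha$. Every countable ordinal embeds in $\mathbb Q$, so $S^{1,\alpha+1}\subsetneq S^{1,\alpha}$ for every countable $\alpha$. Both tiers are regular, since the game is static and $S^{1,*}\neq\emptyset$. ∎

**Proof of Proposition 4.** Let $\lambda$ be Lebesgue measure on $[0,1]$, and let $A\subseteq[0,1]$ be non-measurable. Choose $C\subseteq[0,1]^2$ such that the projection of $C\cap\{y<1/2\}$ on the first coordinate is $A$, and that of $C\cap\{y\ge1/2\}$ is $[0,1]\setminus A$. Under (N), $A$ and $C$ can be chosen so that $C$ is coanalytic. Let
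$$V=\{(b,p)\in[0,1]\times\mathcal P([0,1]^2):p\text{ believes }C\cap(\{b\}\times[0,1])\}.$$

*No measure with first marginal $\lambda$ believes $V$.* Otherwise, take a Borel subset of $V$ of full measure and split it according to whether $p\{y<1/2\}$ is $1$ or $0$. The two pieces project to analytic subsets of $A$ and of its complement, and their union has full Lebesgue measure. Then $A$ would be measurable.

*Parts 1 and 2.* Ann chooses $(x,y)\in[0,1]^2$ and gets $0$. Bob chooses $b\in[0,1]$ and gets $-(b-x)^2$. Tier $0$ is unrestricted. In tier $1$, Ann's belief must be $\lambda$, and Bob's must lie in $\{\delta_c:c\in C\}$. The latter set is coanalytic if $C$ is.

No strategy is ever removed, so both tiers are regular. At a state in $CSB(E^1)$, Ann's belief would have marginal $\lambda$ and would believe Bob's component of $E^1$. By (F5), its image under $(b,t_B)\mapsto(b,f_B(t_B))$ would believe $V$. Hence $CSB(E^1)=\emptyset$, although $S^{1,2}=S^{1,*}=S$.

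*Part 3.* Let $C$ be coanalytic, and let $e:\mathbb N^{\mathbb N}\to[0,1]^2$ be continuous with range $[0,1]^2\setminus C$. Each player has two kinds of strategies.

- Ann may choose a *point* $(x,y)\in[0,1]^2$, which pays $0$.
- Ann may choose $(\varepsilon,q)\in\{-1,1\}\times(\mathbb Q\cap[0,1])$, which pays $\varepsilon\,(\mathbf 1\{\text{Bob chooses a guess }b\le q\}-q)$.
- Bob may choose a *guess* $b\in[0,1]$, which pays $0$ if Ann chooses a point with $x=b$, and $-1$ otherwise.
- Bob may choose a compact, possibly empty, set $L\subseteq\mathbb N^{\mathbb N}$, which pays $1$ if Ann chooses a point in $e(L)$, and $0$ otherwise.

The compact sets form a Polish space, and the relation $z\in e(L)$ is closed. So the payoffs are bounded and Borel.

A point is a best reply exactly when Ann's belief is $\lambda$ on the guesses. A guess $b$ is a best reply to $p$ exactly when $p\{x=b\}=1$ and $p(e(L))=0$ for every $L$. The last condition says that the range of $e$ is $p$-null. Indeed, if the range has positive measure, lift the restriction of $p$ to it through a right inverse of $e$ given by (F2). By tightness, the lifted measure charges some compact set $L$, and then $p(e(L))>0$. So $b$ is a best reply to $p$ if and only if $(b,p)\in V$.

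Each guess $b$ is a best reply to some $\delta_{(b,y)}$, and each point is a best reply to $\lambda$. Hence all points and guesses survive every step, and tier $0$ is regular. But if Ann chose a point at some element of her component of $CSB(R)$, the image of her belief under $(b,t_B)\mapsto(b,f_B(t_B))$ would have first marginal $\lambda$ and would believe $V$. So no point belongs to the projection of that component, and both parts of Theorem 1 fail. ∎
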